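# The Satisfiability Problem for Two-Variable Logic with Counting and one Linear Order, or any N-free Transitive Relation, is Decidable

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $\mathcal L^2$ be first-order logic with equality, restricted to two variables and to unary and binary predicates. Let $\mathcal C^2$ be its extension by the counting quantifiers $\exists_{\le n}$, $\exists_{\ge n}$ and $\exists_{=n}$, with $n$ in binary. Satisfiability is NExpTime-complete for both logics [8, 9, 19, 21]. Neither can say that a relation is transitive, so orders and equivalences must be supplied by restricting the interpretation of some distinguished predicates. We ask which such restrictions can be combined with counting.

Earlier work gives the following picture. (i) Satisfiability for $\mathcal L^2$ is NExpTime-complete with one linear order [18], and decidable with two [26]. (ii) For $\mathcal L^2$ with one transitive relation, Pratt-Hartmann [23] decides finite satisfiability, and Szwast and Tendera [25] decide satisfiability when existential quantifiers are guarded by transitive atoms. (iii) $\mathcal C^2$ is NExpTime-complete with one equivalence relation, and undecidable with two [22]. (iv) $\mathcal C^2$ with one transitive relation is undecidable (see [12]). (v) For $\mathcal C^2$ with one linear order, Charatonik and Witkowski [3] decide *finite* satisfiability. They show it to be as hard as reachability in vector addition systems, so it is not primitive recursive [5, 15]. Their method depends on finiteness, and the satisfiability problem for this logic has, to our knowledge, remained open. It is the most basic case in the wide gap between (iii) and (iv).

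We settle that case as part of a more general result. Call a transitive relation *N-free* if the partial order it induces on its cliques has no four elements whose only comparabilities are $a<b>c<d$. Linear orders, total preorders, equivalence relations and series-parallel orders are N-free. So are forests, that is, partial orders in which the elements below any given one form a chain. We prove three things.

- Satisfiability for $\mathcal C^2$ with one N-free transitive relation is decidable, and remains so under any further universal axiom on that relation (Theorem 12). This is an instance of a theorem covering every universal class that is labelled well-quasi-ordered and meets an effectiveness condition (Theorem 9).
- Excluding any larger indecomposable order in place of N gives an undecidable problem. So does replacing linear orders by orders of width two (Theorem 14).
- Satisfiability for $\mathcal C^2$ with one linear order is ExpSpace-complete (Theorem 18), and thus far easier than finite satisfiability.

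These results concern arbitrary models. We make no claim about finite satisfiability, well-founded orders or a built-in successor relation.

Our method is to eliminate the ordinary binary predicates in favour of demands that certain injections exist. We then discard, in stages, those elements whose supply of possible images is finite and cannot be enlarged. The main step shows that well-quasi-ordering stops this process after finitely many stages. The remaining elements can all be given infinite supplies, and this yields a finite certificate of satisfiability.

Other work on counting with built-in structure mostly concerns finite models: forests accessed through the child relation [4], trees with the descendant relation [1], and structures of bounded tree-width [13]. Recent results on orders and successors without counting appear in [2, 11, 16]. We take messages, stars and chromatic models from [21], kings and courts from [8], and the use of counters to match messages along an order from [3]. Labelled well-quasi-ordering of relational structures goes back to Pouzet [20].

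An example shows what is at issue. Consider the sentence

$$\forall x\forall y\,(s(x,y)\to x<y)\ \wedge\ \forall x\,(\exists y\; x<y\to\exists y\; s(x,y))\ \wedge\ \forall y\,\exists_{\le1}x\; s(x,y). \tag{1}$$

In a finite linear order, induction downwards from the top shows that $s$ must be the successor relation. In the rationals, every element has infinitely many possible $s$-successors, and we may simply choose them one at a time. An infinite supply for some elements is not always enough, however. Add to (1) the demand that $s$-successors be maximal, and take a root lying below infinitely many mutually incomparable two-element chains. Every finite set of non-maximal elements can be served, and the root has infinitely many candidates. Yet each candidate is needed by the element just below it, so the root gets none.

## 2 Preliminaries

Structures $\mathfrak A,\mathfrak B$ have domains $A,B$, and "countable" includes "finite". Fix a finite set of *distinguished* binary predicates. A *frame* is a structure interpreting just these. A *coloured frame* is an expansion of a frame by finitely many unary predicates. Throughout, $\mathcal K$ is a *universal class*: the class of frames satisfying some universal first-order sentence. A structure is *over* $\mathcal K$ if its frame is in $\mathcal K$.

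The problem $\mathrm{Sat}(\mathcal C^2,\mathcal K)$ asks whether a given $\mathcal C^2$-sentence has a model over $\mathcal K$. The sentence may use any further unary and binary predicates. By the Löwenheim–Skolem theorem, countable models suffice. By the completeness theorem, the negative instances are recursively enumerable. A *$\forall\exists$-sentence* is a conjunction of sentences $\forall\bar x\exists\bar y\,\theta$ with $\theta$ quantifier-free and any number of variables.

We use three facts about injections.

- *Hall's theorem* [10]: a possibly infinite family of finite sets has distinct representatives if, for every $n$, any $n$ of the sets together contain at least $n$ elements.
- *Greedy choice*: a countable family of infinite sets has distinct representatives.
- *Schröder–Bernstein*: if $g:X\to Y$ and $g':Y\to X$ are injections, some bijection $X\to Y$ is contained in $g\cup g'^{-1}$.

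The following normal form is standard [21].

**Lemma 1.** *From a $\mathcal C^2$-sentence $\psi$ one can compute in polynomial time a sentence*

$$\varphi\ =\ \forall x\forall y\,(x=y\vee\eta)\ \wedge\ \bigwedge_{h=1}^m\forall x\,\exists_{=C_h}y\,(f_h(x,y)\wedge x\ne y), \tag{2}$$

*with $\eta$ quantifier-free, the $f_h$ binary predicates and $m,C_h\ge1$, such that $\varphi$ entails $\psi$, and every model of $\psi$ with more than $\max_h C_h$ elements expands to a model of $\varphi$.*

Models with at most $\max_h C_h$ elements can be searched for in exponential space. We therefore fix a sentence $\varphi$ of the form (2), and put $D=\sum_h C_h$. We add $\lceil\log_2(D^2+1)\rceil$ spare unary predicates to its signature.

A *1-type* is a complete atomic description of an element, and a *2-type* is one of an ordered pair of distinct elements. A 2-type $\tau$ determines 1-types $\mathrm{tp}_1(\tau)$ and $\mathrm{tp}_2(\tau)$, and has a converse $\tau^{-1}$. It is *admissible* if both $\tau$ and $\tau^{-1}$ entail $\eta$. A *message* is an admissible 2-type containing some $f_h(x,y)$. If $(a,b)$ realizes a message $\mu$, then $a$ *sends* $\mu$ to $b$. A message is *invertible* if its converse is a message. An admissible type is *silent* if neither it nor its converse is a message.

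A *star* is a 1-type $\pi$ together with a multiset of messages $\mu$ with $\mathrm{tp}_1(\mu)=\pi$, such that:

- for each $h$, exactly $C_h$ members contain $f_h(x,y)$;
- each invertible member occurs once, and the 1-types $\mathrm{tp}_2(\mu)$ of the invertible members differ from each other and from $\pi$.

A star has at most $D$ members. A model of $\varphi$ is *chromatic* if the 1-type of each element and the messages it sends form a star. Every countable model can be made chromatic. Indeed, the pairs realizing invertible messages form a graph of degree at most $D$, so the spare predicates can give different 1-types to any two elements at distance 1 or 2.

We next describe partial models that can always be completed. Take a countable frame in $\mathcal K$. Assign to each element $a$ a star, whose 1-type $\mathrm{tp}(a)$ agrees with the frame. Assign admissible 2-types to some pairs of distinct elements, giving $(b,a)$ the converse of the type of $(a,b)$. These pairs are *fixed*, and the other pairs of distinct elements are *free*. A pair $(a,b)$ *fits* $\tau$ if $\mathrm{tp}(a)=\mathrm{tp}_1(\tau)$, $\mathrm{tp}(b)=\mathrm{tp}_2(\tau)$, and $(a,b)$ satisfies the distinguished literals of $\tau$. These data form a *draft* if the following hold.

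- **(D1)** Every fixed pair fits its type, and every free pair fits some silent type.
- **(D2)** The messages sent by $a$ along fixed pairs form a sub-multiset of its star. We say that $a$ *owes* the remaining members, and call them its *debts*.
- **(D3)** If $a$ owes a non-invertible $\mu$, then at least $3D$ pairs $(a,b)$ are free and fit $\mu$.
- **(D4)** For each invertible $\mu$, there is an injection $g$ from the elements owing $\mu$ to those owing $\mu^{-1}$ such that every pair $(a,g(a))$ is free and fits $\mu$.

**Lemma 2.** *If a draft exists, then $\varphi$ has a model over $\mathcal K$.*

*Proof.* We assign types to the free pairs in three rounds. For each pair $\{\mu,\mu^{-1}\}$ of invertible messages, (D4) and Schröder–Bernstein give a bijection from the elements owing $\mu$ to those owing $\mu^{-1}$, whose pairs are free and fit $\mu$. Give these pairs the type $\mu$. No pair $\{a,b\}$ is claimed twice, since the star of $a$ has at most one invertible member with second 1-type $\mathrm{tp}(b)$.

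This uses at most $D$ pairs at each element. By (D3), we can list, for each non-invertible debt (counted with multiplicity), exactly $2D$ unused free pairs along which it could be sent. An unordered pair $\{a,b\}$ is listed only for debts of $a$ or $b$, and so at most $2D$ times. Any $n$ lists therefore contain at least $n$ unordered pairs. By Hall's theorem, we can send all these debts along different pairs.

Give the remaining pairs silent types, by (D1). Every pair now has an admissible type that it fits, and every element sends exactly the messages in its star. Hence $\varphi$ holds, and the frame is unchanged. ∎

## 3 Counting over well-quasi-ordered classes

In this section we prove a general criterion for the decidability of $\mathrm{Sat}(\mathcal C^2,\mathcal K)$ (Theorem 9). It has two hypotheses.

A quasi-order $(Q,\le)$ is a *well-quasi-order* (wqo) if every infinite sequence $q_0,q_1,\dots$ has $n<n'$ with $q_n\le q_{n'}$. Finite sets under equality are wqos, as are $\mathbb N\cup\{\infty\}$ and finite products of wqos. The class $\mathcal K$ is *labelled-wqo* if, for every wqo $Q$ and every infinite sequence of finite frames $\mathfrak A_n\in\mathcal K$ with labellings $\ell_n:A_n\to Q$, there are $n<n'$ and an embedding $e:\mathfrak A_n\to\mathfrak A_{n'}$ with $\ell_n(a)\le\ell_{n'}(e(a))$ for all $a$. An embedding is an isomorphism onto an induced substructure. By adding a finite component to the labels, we may also require $e$ to preserve finitely many colours and a marked element.

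Let $\mathrm{FO}^\infty$ be first-order logic with the quantifier $\exists^\infty$, "there are infinitely many". The class $\mathcal K$ is *effective* if the $\mathrm{FO}^\infty$-sentences true in some countable coloured frame over $\mathcal K$ form a recursively enumerable set. This condition involves no binary predicates besides the distinguished ones.

For the rest of the section, $\mathcal K$ is labelled-wqo.

### 3.1 Eliminating binary predicates

Call a simple graph *sparse* if its edges can be oriented with bounded out-degree. We first show that information on the edges of a definable sparse graph can be stored at its vertices. We use a theorem of Galvin, Rival and Sands [7]: for all $s,t$ there is $n$ such that any graph containing a path on $n$ vertices contains an induced path on $s$ vertices or a subgraph $K_{t,t}$.

**Lemma 3.** *Let $G$ be a sparse graph defined by a quantifier-free formula in a coloured frame $\mathfrak A$ over $\mathcal K$. Let $\lambda$ map the ordered adjacent pairs to a finite set. Then $A$ has a finite colouring such that, for adjacent $a$ and $b$, their colours determine $\lambda(a,b)$.*

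*Proof.* Suppose $G$ has induced paths of strictly increasing lengths, and mark the two ends of each. Then some shorter path embeds in a longer one, preserving the marks and the colours of $\mathfrak A$, and hence adjacency. Its image is connected and contains both ends of the longer path, which is impossible. So induced paths have bounded length. An orientation with out-degree at most $k$ excludes $K_{2k+1,2k+1}$. By the quoted theorem, all paths in $G$ have bounded length.

In each component $C$ of $G$ choose a root $r$. In each component of $C\setminus\{r\}$ choose a root adjacent to $r$, make it a child of $r$, and continue recursively. Branches of the resulting forest are paths in $G$. So the forest has bounded depth and contains every vertex. Two adjacent vertices stay in one component until one of them is chosen, so one is an ancestor of the other.

Colour $a$ by its depth and by the values $\lambda(a,b),\lambda(b,a)$ for its adjacent ancestors $b$, indexed by the depth of $b$. ∎

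A *matching problem* consists of a $\forall\exists$-sentence $\chi$ and quantifier-free formulas $\alpha_i(x)$, $\varepsilon_i(x,y)$, for $1\le i\le d$. All are in the language of coloured frames, and each $\varepsilon_i$ entails $x\neq y$. A *solution* is a countable coloured frame $\mathfrak A\models\chi$ over $\mathcal K$, together with injections

$$g_i:\{a : \mathfrak A\models\alpha_i[a]\}\to A\qquad\text{such that}\qquad\mathfrak A\models\varepsilon_i[a,g_i(a)].$$

**Lemma 4.** *Given $\varphi$, one can effectively enumerate matching problems such that $\varphi$ has a model over $\mathcal K$ if and only if one of them has a solution.*

*Proof.* A *table* specifies:

- a finite set of colours;
- a star and a multiset of debts for each colour;
- for each pair of colours and each complete set of distinguished literals in $x,y$, either an admissible 2-type or the word "free".

On a frame partitioned by these colours, a table prescribes stars and fixed pairs. A $\forall\exists$-sentence $\chi$ says that the colours form a partition, that the prescription respects the frame and converses, and that (D1)–(D3) hold with the tabulated debts. (An exact count is the conjunction of a universal upper bound and a $\forall\exists$ lower bound.) For each invertible $\mu$, let $\alpha_\mu(x)$ say that $x$ owes $\mu$. Let $\varepsilon_\mu(x,y)$ say that $y$ owes $\mu^{-1}$ and that $(x,y)$ is free and fits $\mu$. We enumerate these problems for all tables. A solution is a draft, so it yields a model by Lemma 2.

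Conversely, let $\mathfrak A$ be a countable chromatic model over $\mathcal K$. Say that $a$ is *short of* a message $\mu$ if fewer than $3D$ pairs $(a,b)$ are silent in $\mathfrak A$ and fit $\mu$. Colour each element by its star and the set of messages of which it is short. Let $G$ join distinct $a$ and $b$ if, in one order or the other, $(a,b)$ fits no silent type or fits a message of which $a$ is short. This graph is quantifier-free definable in the coloured frame.

It is also sparse. Orient a non-silent edge away from an end that sends a message along it. A silent edge is present because some end $a$ is short of a message $\mu$ that it fits; orient it away from $a$. Each element has at most $D$ outgoing edges of the first kind, and fewer than $3D$ of the second kind for each $\mu$.

Fix exactly the non-silent edges of $G$, with their types in $\mathfrak A$. By Lemma 3, refine the colouring so that it determines the types of all edges of $G$. Refine it again so that it determines the debts. The stars and fixed pairs are now given by a table.

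A free pair is silent or lies outside $G$, so (D1) holds. Condition (D2) is clear. If $a$ owes $\mu$, it sends $\mu$ along a pair outside $G$, and so is not short of $\mu$. Since silent pairs are free, (D3) follows. For (D4), map each element owing $\mu$ to the element to which it sends $\mu$ in $\mathfrak A$. This map is injective because $\mathfrak A$ is chromatic. ∎

### 3.2 Removing the elements with finite supply

Fix a solution $\mathfrak A,g_1,\dots,g_d$ of a matching problem. For each $i$ we define sets $U_i^0\supseteq U_i^1\supseteq\cdots$ of *unserved* elements and $V_i^0\supseteq V_i^1\supseteq\cdots$ of *vacant* elements. Let $U_i^0$ be the domain of $g_i$, and let $V_i^0=A$.

Given the sets up to stage $k$, let $\mathfrak A_k$ be the expansion of $\mathfrak A$ by all $U_i^j$ and $V_i^j$ with $j\le k$. The *supply* of $a$ at this stage is

$$S_i^k(a)=\{b\in V_i^k : \mathfrak A\models\varepsilon_i[a,b]\}.$$

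Call $a\in U_i^k$ *$(i,k)$-stuck* if there is a finite set $F\supseteq\{a\}\cup S_i^k(a)$ such that

$$S_i^k(e(a))=e(S_i^k(a))\quad\text{for every embedding } e:\mathfrak A_k|F\to\mathfrak A_k. \tag{3}$$

We call $F$ a *trap* for $a$. Thus $a$ has a finite supply, and moving its trap elsewhere never enlarges that supply. Obtain $U_i^{k+1}$ from $U_i^k$ by removing the $(i,k)$-stuck elements. Obtain $V_i^{k+1}$ from $V_i^k$ by removing their $g_i$-images.

We note two consequences. First, as $g_i$ is injective, $g_i(a)\in S_i^k(a)$ for all $a\in U_i^k$. Second, if $F$ is a trap for $a$ and $e$ is as in (3), then $e(a)$ is $(i,k)$-stuck with trap $e(F)$. This follows by composing embeddings.

The number of colours in $\mathfrak A_k$ grows with $k$, so well-quasi-ordering does not apply to these structures directly. We use numerical labels instead. For each $i$, give $a$ three labels in $\mathbb N\cup\{\infty\}$:

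- $u_i(a)$ is the number of stages $k$ with $a\in U_i^k$;
- $v_i(a)$ is the number of stages $k$ with $a\in V_i^k$;
- $n_i(a)=|S_i^k(a)\setminus V_i^{k+1}|$ if $a$ is $(i,k)$-stuck for some (necessarily unique) $k$, and $n_i(a)=0$ otherwise.

An embedding $\mathfrak A|F\to\mathfrak A$ is *increasing* if it decreases none of these labels. Such an embedding preserves membership in every $U_i^j$ and $V_i^j$. A set $F\ni a$ is *$k$-safe for $a$* if every increasing embedding of $\mathfrak A|F$ also preserves non-membership of $a$ in $U_i^j$ and $V_i^j$, for all $i$ and all $j\le k$. Any superset of such a set is again $k$-safe for $a$.

**Lemma 5.** *For all $a$ and $k$, some finite set is $k$-safe for $a$.*

*Proof.* We use induction on $k$. The set $\{a\}$ is 0-safe, because the $\alpha_i$ are quantifier-free.

For stage $k+1$, begin with a finite $k$-safe set for $a$. This deals with every $U_i^{k+1}$ such that $a\notin U_i^k$, and with every $V_i^{k+1}$ such that $a\notin V_i^k$. For each $i$, two cases remain:

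1. $a=b$, where $b$ is $(i,k)$-stuck;
2. $a=g_i(b)$, where $b$ is $(i,k)$-stuck.

For each of the at most $2d$ cases that occur, add a trap $F_b$ for $b$, and a finite $k$-safe set for every element of $F_b$.

Let $e$ be an increasing embedding of the resulting set. Its restriction to $F_b$ is an embedding $\mathfrak A_k|F_b\to\mathfrak A_k$. So $e(b)$ is $(i,k)$-stuck, and $e(b)\notin U_i^{k+1}$. This settles case 1.

By (3), $e$ is a bijection between the finite sets $S_i^k(b)$ and $S_i^k(e(b))$. It maps members of $V_i^{k+1}$ to members. Since $n_i(e(b))\ge n_i(b)$, it must also map non-members to non-members. In case 2, $a$ is such a non-member, so $e(a)\notin V_i^{k+1}$. ∎

**Lemma 6.** *There is a stage $\kappa$ such that no element is $(i,\kappa)$-stuck for any $i$. Moreover, there is $\ell\in\mathbb N$ such that $|S_i^k(a)|\le\ell$ whenever $k<\kappa$ and $a$ is $(i,k)$-stuck.*

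*Proof.* Suppose there is no such stage. Then, for some $i$ and infinitely many $k$, there is an $(i,k)$-stuck element $a_k$. Let $F_k$ be a finite $(k+1)$-safe set for $a_k$. As $\mathcal K$ is labelled-wqo, there are $k<k'$ and an increasing embedding of $\mathfrak A|F_k$ into $\mathfrak A|F_{k'}$ taking $a_k$ to $a_{k'}$. Since $a_k\notin U_i^{k+1}$, safety gives $a_{k'}\notin U_i^{k+1}$. But $a_{k'}\in U_i^{k'}\subseteq U_i^{k+1}$, a contradiction.

For the second statement, fix $i$ and $k$. Suppose there is a sequence of $(i,k)$-stuck elements whose supplies have strictly increasing sizes. The structure $\mathfrak A_k$ has finitely many colours. So the trap of one of these elements embeds in the trap of a later one, preserving the colours and the marked element. By (3), the two supplies have the same size, a contradiction. ∎

### 3.3 Making the remaining supplies infinite

**Lemma 7.** *There is a countable coloured frame $\mathfrak B$ over $\mathcal K$ satisfying every $\forall\exists$-sentence true in $\mathfrak A_\kappa$, and also, for each $i$, the sentence*

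$$\forall x\,\big(U_i^\kappa(x)\to\exists^\infty y\,(V_i^\kappa(y)\wedge\varepsilon_i(x,y))\big).$$

*Proof.* We follow the usual construction of existentially closed structures. We build a chain of non-empty finite structures, each isomorphic to a substructure of $\mathfrak A_\kappa$. At each step, identify the current structure with some $\mathfrak A_\kappa|F$, and perform a task of one of two kinds.

The first kind is given by a sentence $\forall\bar x\exists\bar y\,\theta$ true in $\mathfrak A_\kappa$ and a tuple $\bar a$ in $F$. We add witnesses for $\bar a$ from $\mathfrak A_\kappa$.

The second kind is given by $i$ and an element $a\in F\cap U_i^\kappa$, and asks for a new element of the supply of $a$. If $S_i^\kappa(a)\not\subseteq F$, we add one. Otherwise, since $F$ is not a trap for $a$, some embedding $e$ violates (3). Now $e(S_i^\kappa(a))=S_i^\kappa(e(a))\cap e(F)$, so $S_i^\kappa(e(a))$ has an element outside $e(F)$. We identify the current structure with $\mathfrak A_\kappa|e(F)$ instead, and add that element.

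Only countably many tasks arise. Perform each infinitely often, and let $\mathfrak B$ be the union of the chain. It satisfies the required sentences, among them the universal axiom of $\mathcal K$. ∎

A *certificate* for a matching problem is obtained by choosing finitely many new unary predicates, including $U_i$ and $V_i$, and quantifier-free formulas $\delta_i(x,y)$, for $1\le i\le d$. It is the $\mathrm{FO}^\infty$-sentence asserting $\chi$ and, for each $i$, the following.

- **(C1)** $\delta_i$ implies $\varepsilon_i$, and defines an injection from the elements satisfying $\alpha_i\wedge\neg U_i$ to those satisfying $\neg V_i$.
- **(C2)** $\forall x\,(U_i(x)\to\exists^\infty y\,(V_i(y)\wedge\varepsilon_i(x,y)))$.

**Lemma 8.** *A matching problem has a solution if and only if one of its certificates has a countable model over $\mathcal K$.*

*Proof.* In a countable model of a certificate, extend the injection in (C1) by greedy choice within $V_i$, using (C2). This gives a solution.

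Conversely, given a solution, take $\kappa$, $\ell$ and $\mathfrak B$ from Lemmas 6 and 7. Let $\gamma_i(x,y)$ be

$$\varepsilon_i(x,y)\wedge\neg V_i^\kappa(y)\wedge\bigvee_{k<\kappa}\big(U_i^k(x)\wedge\neg U_i^{k+1}(x)\wedge V_i^k(y)\big).$$

In $\mathfrak A_\kappa$, every element has at most $\ell$ $\gamma_i$-successors. Also, for each $n$, any $n$ distinct elements satisfying $\alpha_i\wedge\neg U_i^\kappa$ have distinct $\gamma_i$-successors, namely their $g_i$-images. These statements are $\forall\exists$-sentences, so they hold in $\mathfrak B$, as does $\chi$. By Hall's theorem, $\mathfrak B$ has an injection $g_i'$, contained in $\gamma_i$, defined on the elements satisfying $\alpha_i\wedge\neg U_i^\kappa$.

The graph on $B$ joining the pairs related by some $\gamma_i$ is sparse and quantifier-free definable. Apply Lemma 3 with $\lambda(a,b)=\{i : g_i'(a)=b\}$. With the resulting colours, each $g_i'$ is defined by a quantifier-free formula $\delta_i$. Taking $U_i=U_i^\kappa$ and $V_i=V_i^\kappa$, we have a model of a certificate. ∎

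**Theorem 9.** *If a universal class $\mathcal K$ is labelled-wqo and effective, then $\mathrm{Sat}(\mathcal C^2,\mathcal K)$ is decidable.*

*Proof.* By Lemmas 4 and 8, $\varphi$ has a model over $\mathcal K$ exactly when some certificate of one of its matching problems has a countable model over $\mathcal K$. Since $\mathcal K$ is effective, the positive instances are recursively enumerable. So are the negative instances. ∎

## 4 Counting with one transitive relation

We now apply Theorem 9 to transitive relations (Theorem 12), and show that the excluded order N cannot be replaced by a larger indecomposable one (Theorem 14).

Let $\mathfrak t$ be transitive. Its *cliques* are the classes of the equivalence "$a=b$, or both $\mathfrak t(a,b)$ and $\mathfrak t(b,a)$". The relation $\mathfrak t$ induces a strict partial order on the cliques. For a finite partial order $P$, we call $\mathfrak t$ *$P$-free* if this order has no induced copy of $P$. This is a universal condition.

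### 4.1 Splittable frames

In this subsection there may be any finite number of distinguished predicates. The *connection* $\mathrm{con}(a,b)$ of two distinct elements is the set of distinguished atoms $r(x,y)$ and $r(y,x)$ true of $(a,b)$. A frame is *splittable* if every finite subset with at least two elements can be partitioned into non-empty sets $L,R$ such that $\mathrm{con}$ is constant on $L\times R$.

The next lemma is the familiar argument for cographs (compare [6]).

**Lemma 10.** *Every universal class of splittable frames is labelled-wqo.*

*Proof.* Repeated splitting represents a finite labelled frame by an ordered binary tree whose leaves are its elements. Label each inner node by the connection between its left and right parts. Label each leaf by its given label and the atoms $r(x,x)$ that it satisfies. If $a$ lies to the left of $b$, then $\mathrm{con}(a,b)$ labels their nearest common ancestor. Compare the given labels in their wqo and all other information by equality.

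Kruskal's theorem [14] states that, in any infinite sequence of finite ordered trees labelled from a wqo, some tree maps injectively into a later one, preserving nearest common ancestors and left-to-right order, and with each label below or equal to that of its image. The restriction of this map to the leaves is the required embedding. ∎

**Lemma 11.** *Every universal class of splittable frames is effective.*

*Proof.* List the possible connections as $\theta_0,\dots,\theta_{p-1}$. Order $Q=\{0,1\}^*$ by $u0v<u<u1w$, and give $q\in Q$ the *value* $\theta_{|q|\bmod p}$. This order has no endpoints, and the words of each value are dense in it. So every countable linear order labelled by connections embeds in $Q$, with labels going to values.

Let $W$ be the set of finite sequences over $Q$. For distinct $v,w\in W$, consider the first position where they differ, treating the end of a sequence as $+\infty$. If $v$ has the smaller entry there, let $\mathrm{con}(v,w)$ be the value of that entry, and let $\mathrm{con}(w,v)$ be its converse.

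We claim that every countable splittable frame maps injectively into $W$, preserving connections. Enumerate the frame, and let $X$ be a non-empty subset with first element $a$. There is a total preorder on $X\setminus\{a\}$ such that:

- $\mathrm{con}(b,c)=\mathrm{con}(b,a)$ if $b$ is strictly below $c$;
- $\mathrm{con}(b,a)=\mathrm{con}(c,a)$ if $b$ and $c$ are equivalent.

For finite $X$, split $X$, take the part not containing $a$ as the least class, and repeat with the other part. For infinite $X$, use compactness.

Assign words $q_Y$ to the classes $Y$ in increasing order, so that $q_Y$ has value $\mathrm{con}(b,a)$ for $b\in Y$. Relative to $X$, code $a$ by the empty sequence, and code $b\in Y$ by $q_Y$ followed by the code of $b$ relative to $Y$. The recursion terminates for each $b$, since every step discards an element preceding $b$ in the enumeration. The two properties above show that the coding preserves connections. This proves the claim.

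Write the sequence $q_1,\dots,q_n$ as $q_1\#\cdots q_n\#$. Then $W$ and its connections are definable in monadic second-order logic over the tree $\{0,1,\#\}^*$. So is finiteness of a set. An $\mathrm{FO}^\infty$-sentence has a countable model over $\mathcal K$ if and only if some non-empty subset of $W$, with some choice of colours and of the atoms $r(x,x)$, satisfies both that sentence and the axiom of $\mathcal K$. This is a monadic second-order statement about the tree, and so is decidable by Rabin's theorem [24]. ∎

**Theorem 12.** *$\mathrm{Sat}(\mathcal C^2,\mathcal K)$ is decidable for every universal class $\mathcal K$ of splittable frames. This includes the class of N-free transitive relations and all its universal subclasses, such as linear orders, total preorders and forests.*

*Proof.* The first statement follows from Theorem 9 and Lemmas 10 and 11. It remains to split a finite set of at least two elements carrying an N-free transitive relation. If the set is one clique, any partition works. Otherwise, split its set of cliques. This is possible because every finite N-free partial order with at least two elements is a series or parallel composition of two smaller ones [27]. ∎

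The theorem also covers any fixed number of nested equivalence relations. To split a finite set, separate one class of the coarsest relation that is not total on it, or split arbitrarily if all are total.

### 4.2 Beyond N-free relations

Define two partial orders on $\mathbb N$. In the *fence*, $k$ is below $l$ when $k$ is even and $|k-l|=1$. In the *ladder*, $k$ is below $l$ when $l\ge k+2$. An *inflation* of either order replaces each point $k$ by a non-empty finite chain $B_k$. We encode counters by the sizes of blocks, a device also used in [22].

**Lemma 13.** *Suppose a class of transitive relations contains all inflations of the fence, or all inflations of the ladder. Then satisfiability of $\mathcal C^2$ over that class is undecidable.*

*Proof.* Consider a machine with two counters. Each transition increments a counter, decrements a positive counter, or checks that a counter is zero. It is undecidable whether there is an infinite run from the initial state with both counters zero [17]. We construct a sentence that holds in some inflation if there is such a run, and has no transitive model otherwise.

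The sentence says that $\mathfrak t$ is irreflexive, and we write it as $<$. Each element has a *phase* in $\mathbb Z_6$, and is exactly one of a *marker*, a *1-token* and a *2-token*. It also carries two transitions, $\mathrm{in}(x)$ and $\mathrm{out}(x)$. A formula $E(x,y)$, specified below, implies that the phase of $y$ is one more than that of $x$. We assert the following.

- **(M1)** There is exactly one *initial* element. It is a marker of phase 0 with no $E$-predecessor, and its out-transition starts in the initial state.
- **(M2)** Every element has exactly one marker among its $E$-successors. Every non-initial element has exactly one marker among its $E$-predecessors.
- **(M3)** If $E(x,y)$, then $\mathrm{out}(x)=\mathrm{in}(y)$, and $\mathrm{out}(y)$ starts in the state where $\mathrm{out}(x)$ ends.
- **(M4)** The out-transition of a $j$-token is not a zero test of counter $j$.
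- **(M5)** For $j=1,2$, a relation $h_j\subseteq E$ is a bijection. Its domain consists of the $j$-tokens and the markers whose out-transition increments $j$. Its range consists of the $j$-tokens and the non-initial markers whose in-transition decrements $j$.

In any model, let $m_0$ be the initial element, and let $m_{k+1}$ be the marker with $E(m_k,m_{k+1})$. We shall find sets $B_k$ such that

$$B_0=\{m_0\},\qquad m_k\text{ is the only marker in }B_k,\qquad E(x,y)\Rightarrow(x\in B_k\Leftrightarrow y\in B_{k+1}). \tag{4}$$

Given (4), every $x\in B_k$ satisfies $E(x,m_{k+1})$, so all elements of $B_k$ have the out-transition $\mathrm{in}(m_{k+1})$. By (M4), (M5) and induction, these transitions form an infinite run, in which counter $j$ at time $k$ is the number of $j$-tokens in $B_k$.

Conversely, given an infinite run, let $B_k$ have phase $k\bmod 6$ and contain one marker and the tokens for time $k$. In the inflations described below, $E$ is exactly $\bigcup_k B_k\times B_{k+1}$, so (M1)–(M5) can be satisfied.

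*The fence.* Let $E(x,y)$ say that the phase increases by one, and that the element of even phase is below the other. Assert that every token of even phase is above a marker of the same phase, and every token of odd phase is below a marker of the same phase. Assert also that no token of phase 0 is above the initial element. These assertions hold in the inflation that puts the marker at the bottom of each even block and at the top of each odd block.

In an arbitrary model, choose such a marker $m(x)$ for each token $x$, and put $m(x)=x$ for markers. By transitivity, $E(x,y)$ implies $E(m(x),m(y))$. By (M1) and (M2), the sets $B_k=\{x : m(x)=m_k\}$ satisfy (4).

*The ladder.* Let $E(x,y)$ say that the phase increases by one and that $x,y$ are incomparable. Assert that elements whose phases differ by 2, 3 or 4 are comparable. Assert also that the initial element is minimal and lies below all elements of phase 2 or 5. These assertions hold in the intended inflation.

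In an arbitrary model, we repeatedly use one consequence of transitivity: an element comparable with two incomparable elements lies on the same side of both. We have $m_0<m_2$. Moreover, $m_k<m_{k+2}$ gives $m_k<m_{k+3}$, and then $m_{k+1}<m_{k+3}$. So $m_k$ belongs to

$$B_k=\{x\text{ of phase }k\bmod 6\ :\ x<m_{k+2},\text{ and }m_{k-2}<x\text{ if }k\ge2\}.$$

Suppose $E(x,y)$, where $x$ has phase $k\bmod 6$. Then

$$x<m_{k+2}\iff x<m_{k+3}\iff y<m_{k+3},$$

and, for $k\ge2$,

$$m_{k-2}<x\iff m_{k-2}<y\iff m_{k-1}<y.$$

For $k=1$, the condition $m_0<y$ was asserted. This proves the third part of (4).

If $x\in B_0$ were not initial, it would have an $E$-predecessor $u$ of phase 5. From $x<m_2$ we get $u<m_2$, and then $u<m_1$. But $m_0<u$, so $m_0<m_1$, a contradiction. Thus $B_0=\{m_0\}$. Finally, a marker in $B_{k+1}$ is not $m_0$, either by its phase or by the minimality of $m_0$. It therefore has an $E$-predecessor that is a marker in $B_k$. By induction that predecessor is $m_k$, so the marker is $m_{k+1}$. ∎

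A *module* of a partial order is a subset to all of whose members each outside element stands in the same relation. The order is *indecomposable* if it has no proper module with more than one element.

**Theorem 14.** *Let $P$ be a finite indecomposable partial order. Satisfiability for $\mathcal C^2$ with one $P$-free transitive relation is decidable if and only if $|P|\le4$. Satisfiability for $\mathcal C^2$ with one partial order of width at most two is undecidable.*

*Proof.* An indecomposable order with at least three elements cannot be split, so it contains N. Hence, if $|P|\le4$, then $P$ embeds in N, and Theorem 12 applies.

Let $n=|P|\ge5$. If $P$ embeds in an inflation, its intersection with each block is a module. It does not lie within one block, since a chain of length $n$ is decomposable. So it meets each block at most once, and embeds in the order that was inflated. If $P$ embedded in both the fence and the ladder, its comparability and incomparability graphs would both be subgraphs of a path. This would give $\binom n2\le2(n-1)$, which is false. So all inflations of one of the two orders are $P$-free, and Lemma 13 applies.

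The last statement holds because inflations of the ladder have width two. ∎

## 5 Counting with one linear order

Theorem 9 gives no complexity bound. In this section we determine the complexity for a linear order $<$ (Theorem 18), by finding drafts with a concise description. "Exponential" always refers to the size of $\varphi$.

### 5.1 Outlines

A *layout* is a finite linearly ordered set whose members are called *courtiers* and *zones*. Each courtier has a star, and each pair of courtiers has an admissible 2-type, consistent with converses, the 1-types and the order.

A *profile* describes a further element. It consists of a zone, a star, and an admissible 2-type towards each courtier. These 2-types must agree with the 1-types and the order, and the messages among them must form a sub-multiset of the star. The profile *owes* the rest of its star. For a message $\mu$ containing $x<y$, a profile $q$ is *$\mu$-ahead* of $p$ if the zone of $q$ is equal to or above that of $p$. For $\mu$ containing $y<x$, replace "above" by "below".

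An *outline* consists of a layout, a set $\Delta$ of profiles, and a finite word $w$ of profiles whose zones are in non-decreasing order. Members of $\Delta$ will be realized densely, and positions of $w$ once each. A profile *occurs* if it is in $\Delta$ or $w$. An invertible debt $\mu$ of $p$ is *covered* if some member of $\Delta$ owes $\mu^{-1}$ and is $\mu$-ahead of $p$. We require at least one courtier or occurring profile, and the following conditions.

- **(O1)** No courtier sends a message to a member of $\Delta$. The messages that a courtier sends to other courtiers and to positions of $w$ make up its star.
- **(O2)** If $p$ and $q$ occur, possibly with $p=q$, and the zone of $p$ is not above that of $q$, then some silent type contains $x<y$ and has the 1-types of $p$ and $q$, in that order.
- **(O3)** Suppose $p$ occurs and owes a non-invertible $\mu$. Then either some member of $\Delta$ with 1-type $\mathrm{tp}_2(\mu)$ is $\mu$-ahead of $p$, or $p$ has silent types towards $3D$ courtiers of that 1-type on the side specified by $\mu$.
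- **(O4)** All invertible debts of members of $\Delta$ are covered. For each invertible $\mu$, there is an injection from the positions of $w$ with uncovered debt $\mu$ to the positions owing $\mu^{-1}$, moving each position in the direction specified by $\mu$.

**Lemma 15.** *If an outline exists, then $\varphi$ has a linearly ordered model.*

*Proof.* We build a draft. Replace each zone containing no profile of $\Delta$ by its positions in $w$. Replace each other zone by a copy of $\mathbb Q$. In that copy, place the zone's positions of $w$ in order, and partition the remaining points into dense sets, one for each of its profiles in $\Delta$. Call these remaining points *dense*. Give each point the star of its profile, and fix exactly the non-silent pairs involving a courtier.

Condition (D1) follows from (O2). Condition (D2) follows from (O1) and the definition of a profile, and courtiers owe nothing.

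If $q\in\Delta$ is $\mu$-ahead of the profile of $a$, then infinitely many dense points with profile $q$ lie on the side of $a$ specified by $\mu$. So (O3) gives (D3). For (D4), serve the uncovered debts by the injection in (O4), and the covered debts by greedy choice among the dense points. Now apply Lemma 2. ∎

**Lemma 16.** *If $\varphi$ has a linearly ordered model, it has an outline in which the layout and $\Delta$ have at most exponential size, and $w$ has at most doubly exponential length.*

*Proof.* Take a countable chromatic model $\mathfrak A$. Call an element a *king* if, on at least one side of it, there are fewer than $4D$ elements of its own 1-type. Each 1-type has at most $8D$ kings. Let the set $R$ of courtiers consist of the kings and all elements to which they send messages.

Put two elements of $A\setminus R$ in the same zone if no courtier lies between them and, for each 1-type $\pi$, they agree on two questions: whether at least $4D$ elements of type $\pi$ lie below, and whether at least $4D$ lie above. Each answer changes at most once along the order. So the zones are intervals, and there are at most exponentially many. We now have a layout, and every element outside $R$ has a profile.

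For a zone $I$ and an invertible $\mu$, let $X(I,\mu)$ be the set of elements of $I$ owing $\mu$. Let $e$ be the number of pairs $(I,\mu)$. Put

$$t_0=0,\qquad t_{j+1}=e\,t_j+D|R|+1.$$

For some $j\le e$, no set $X(I,\mu)$ has its size in the interval $(t_j,t_{j+1}]$. Let $Z$ be the union of the sets $X(I,\mu)$ of size at most $t_j$, together with the elements outside $R$ that receive a message from a courtier. Then

$$|Z|<t_{j+1}\le(D|R|+1)(e+1)^e,$$

which is at most doubly exponential. Let $w$ list the profiles of the elements of $Z$ in order.

Put $Y=A\setminus(R\cup Z)$. For each zone $I$, and each 1-type or invertible debt found in $Y\cap I$, put in $\Delta$ the profile of one element of $Y\cap I$ exhibiting it. Condition (O1) holds by the choice of $Z$.

For (O2), choose $a\le b$ in the zones of $p$ and $q$ respectively. Both profiles are realized by non-kings. By the definition of zones, there are $4D$ elements with the 1-type of $p$ below $a$, and $4D$ with the 1-type of $q$ above $b$. Of the $16D^2$ pairs between these two sets, at most $8D^2$ carry a message. So one is silent.

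For (O3), suppose $a\notin R$ owes a non-invertible $\mu$. It sends $\mu$ to some $b\notin R$, and by symmetry we may assume $a<b$. If infinitely many elements with the 1-type of $b$ lie above $b$, one of them is in $Y$, which gives the first alternative. Otherwise there are finitely many, and at least $4D$ since $b$ is not a king. The greatest $4D$ of them are kings. None of these sends a message to $a$, and $a$ sends messages to at most $D$ of them. This gives the second alternative.

For (O4), suppose an element of $Y\cap I$ owes an invertible $\mu$. Then $|X(I,\mu)|>t_j$, so $|X(I,\mu)|>t_{j+1}>|Z|$. The members of $X(I,\mu)$ send $\mu$ to distinct elements outside $R$, each owing $\mu^{-1}$. One of these recipients is in $Y$, so the debt is covered. Finally, if $a\in Z$ has an uncovered debt $\mu$, its recipient is in neither $R$ nor $Y$, and so is in $Z$. This gives the required injection. ∎

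### 5.2 Complexity

**Lemma 17.** *Satisfiability for $\mathcal C^2$ with one linear order is ExpSpace-hard.*

*Proof.* Fix a deterministic Turing machine deciding an ExpSpace-complete language in exponential space. Given an input, choose $n$, polynomial in its length, so that the run uses at most $2^n$ cells and has fewer than $2^{2^n}$ configurations. An element can store an $n$-bit number in unary predicates, and equality and succession of such numbers are expressible by formulas of polynomial size.

Give each element an $n$-bit *level*. Assert that exactly one element has level 0, that every element of positive level has a *parent* of the preceding level, and that no element is the parent of more than two. These assertions can be satisfied on exactly the non-empty domains with fewer than $2^{2^n}$ elements. In particular, every model is finite.

Hence (1) defines the successor relation $s$. Regard the elements as the steps of the run, each carrying a state, a scanned symbol and an $n$-bit head position. Add a second copy of (1) for a predicate $s'$, with $x<y$ strengthened throughout by the condition that $x$ and $y$ have the same head position. Then $s'$ links each step to the next step that visits the same cell.

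Assert that:

- the first step has the initial state and head position, and the last step is accepting;
- along $s$, the state and position change as the machine prescribes;
- along $s'$, the later step scans the symbol written by the earlier one;
- a step with no $s'$-predecessor scans the initial contents of its cell.

The resulting sentence is computable in polynomial time, and is satisfiable exactly when the machine accepts. ∎

**Theorem 18.** *The satisfiability problem for $\mathcal C^2$ with one linear order is ExpSpace-complete.*

*Proof.* The lower bound is Lemma 17. For the upper bound, Lemmas 1, 15 and 16 reduce the problem to finding an outline within the bounds of Lemma 16. A profile can be written in exponential space. Guess the layout and $\Delta$, and then guess $w$ one letter at a time, keeping its length in binary.

For (O1), count the messages of each type sent by each courtier. For (O2), record the pairs of a zone and a 1-type that have occurred. Condition (O3), and whether a debt is covered, can be checked for each profile separately.

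For the injections in (O4), keep one counter for each invertible $\mu$. If $\mu$ contains $x<y$, increment the counter at each uncovered debt $\mu$, decrement it (if positive) at each debt $\mu^{-1}$, and require it to end at zero. If $\mu$ contains $y<x$, increment it at each debt $\mu^{-1}$, decrement it at each uncovered debt $\mu$, and reject if it becomes negative. In both cases the test succeeds exactly when the injection exists.

There are exponentially many counters, each with exponentially many bits. The procedure thus runs in nondeterministic exponential space, and Savitch's theorem completes the proof. ∎
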